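\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Slide}{\mathrm{Slide}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
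\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title[Reduced Cohen--Macaulay degenerations on $\Mbar_{0,n}$]{Reduced Cohen--Macaulay degenerations and $K$-theoretic formulas for products of $\psi$ and $\omega$ classes on $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Griffin and Levinson degenerated complete intersections representing products of $\psi$ and $\omega$ classes on $\Mbar_{0,n+3}$ to generically reduced unions of boundary strata, by sending parameters to zero one at a time. They asked whether these limits are reduced. We prove that they are reduced and Cohen--Macaulay, over any field and for all products of pullbacks of $\psi$ classes. This gives cancellation-free formulas in $K$-theory.

We also remove the ordering of the parameters. If they tend to zero simultaneously at any generic rates, the limit is a reduced Cohen--Macaulay union of strata, listed by a \emph{matching rule}. For arbitrary rates and general leading coefficients, it is still reduced and Cohen--Macaulay. Finally, we show that genericity cannot be dropped, and we determine exactly which choices of Kapranov coordinates make every generic limit of $\psi$ hyperplanes reduced.
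\end{abstract}

\maketitle

\section{Introduction}

Let $S=\{a,b,c,1,\ldots,n\}$, and let $X=\Mbar_{0,S}$ be the moduli space of stable $S$-marked rational curves over a field $\Bbbk$. A stable tree $T$ with leaf set $S$ indexes a closed boundary stratum $X_T$. The class $\psi_i$ is the first Chern class of the cotangent line bundle $\mathbb{L}_i$ at $i$, and $\omega_i$ is the pullback of $\psi_i$ from $\Mbar_{0,\{a,b,c,1,\ldots,i\}}$.

Gillespie, Griffin and Levinson \cite{GGL} represented the monomials $\psi_1^{k_1}\cdots\psi_n^{k_n}$ and $\omega_1^{k_1}\cdots\omega_n^{k_n}$ by explicit complete intersections $V^\psi(\bk;\vec t)$ and $V^\omega(\bk;\vec t)$, with one parameter for each hyperplane. Their main theorem \cite[Theorem 1.5]{GGL} computes the flat limits when the parameters are sent to zero one at a time, in a prescribed order:
\begin{equation}\label{eq:GGL}
\lim_{\vec t\to\vec 0}V^\psi(\bk;\vec t)=\bigcup_{T\in\Slide^\psi(\bk)}X_T,
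\qquad
\lim_{\vec t\to\vec 0}V^\omega(\bk;\vec t)=\bigcup_{T\in\Slide^\omega(\bk)}X_T .
\end{equation}
The trees on the right are generated by their \emph{slide rules}. The equalities are proved as sets, and the limits are shown to be generically reduced. Whether the limits are reduced is \cite[Problem 6.10]{GGL}.

Griffin, Levinson, Ramadas and Silversmith \cite{GLRS} later gave a tropical formula for limit cycles in tropical compactifications. They used it to extend \eqref{eq:GGL} to products of arbitrary pullbacks of $\psi$ classes along forgetting maps. That extension again describes the support and the cycle of the limit, and it again takes hyperplanes that move at rates of successively smaller orders of magnitude.

In this paper, we determine the limits as schemes, and we allow the hyperplanes to move at comparable rates.

\subsection{Degenerations and the matching rule}

Let $R=\Bbbk[[t]]$ and $\KK=\Bbbk((t))$. Fix distinct $o,i\in S$ and a nonempty set $P\subseteq S\setminus\{o,i\}$. On a smooth marked curve, place $o$ at $0$ and $i$ at $\infty$, and let $z_p$ be the position of $p$. Then $[z_p]_{p\in P}$ extends to a morphism $X\to\PP^{|P|-1}$. It is the forgetting map to $\Mbar_{0,P\cup\{o,i\}}$ followed by the Kapranov map of $\psi_i$ \cite{Kap}.

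\begin{definition}
A \defn{moving hyperplane} with \defn{root} $o$, \defn{pole} $i$ and \defn{support} $P$ is a divisor
\[
H=\Big\{\sum_{p\in P}c_pz_p=0\Big\}\subseteq X_\KK,\qquad c_p\in\KK^\times .
\]
Its \defn{weights} are the valuations $w_p=\val(c_p)$. Its line bundle $L$ is the pullback of $\cO(1)$ to $X$. For a list $H_1,\ldots,H_r$ we write $o_j,i_j,P_j,w_{jp},L_j$ for these data, and we put $V=H_1\cap\cdots\cap H_r$.
\end{definition}

In $V^\psi(\bk;\vec t)$ and $V^\omega(\bk;\vec t)$, all roots equal $a$, and $k_i$ of the $r=\sum k_i$ hyperplanes have pole $i$. Their support is $S\setminus\{a,i\}$ for $\psi_i$ and $\{b,c,1,\ldots,i-1\}$ for $\omega_i$. We number the hyperplanes so that the poles weakly increase. The coefficients of the $j$-th one are $1,t_j,t_j^2,\ldots$, in the order $b<c<1<\cdots<n$.

Our first result answers \cite[Problem 6.10]{GGL}, in the generality of \cite{GLRS}. Throughout, a \defn{union of strata} has the reduced scheme structure and may be empty.

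\begin{thm}\label{thm:iterated}
For $1\le j\le r$, let $H_j(t_j)=\{\sum_{p\in P_j}t_j^{w_{jp}}z_p=0\}$, with arbitrary root, pole and support, and with distinct integers $w_{jp}$ $(p\in P_j)$. Then the iterated flat limit
\[
\lim_{t_r\to0}\cdots\lim_{t_1\to0}\big(H_1(t_1)\cap\cdots\cap H_r(t_r)\big)
\]
is a reduced, Cohen--Macaulay union of strata of codimension $r$. It is also the limit along $t_j=t^{m_j}$ for $m_1\gg\cdots\gg m_r>0$. In particular, the equalities \eqref{eq:GGL} hold scheme-theoretically, and these schemes are Cohen--Macaulay.
\end{thm}

We deduce this from a theorem in which all the hyperplanes move at once. In a stable tree $T$, let $v_j(p)$ be the vertex at which the path from leaf $p$ joins the path from $o_j$ to $i_j$.

\begin{definition}[Matching rule]\label{def:match}
The weights of $H_1,\ldots,H_r$ are \defn{generic} if the sums $w_{1p_1}+\cdots+w_{rp_r}$, for $(p_1,\ldots,p_r)\in P_1\times\cdots\times P_r$, are pairwise distinct.

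Suppose the $H_j$ have a common root or a common pole. Direct the internal edges of each stable tree away from the common root, or respectively towards the common pole. (If both exist, fix either choice.) If $T$ has $r$ internal edges and $v$ is one of its $r+1$ internal vertices, set
\[
\cost_T(v)=\min\Big\{\sum_j w_{jp_j}\ :\ v_1(p_1),\ldots,v_r(p_r)\text{ are the $r$ internal vertices other than }v\Big\},
\]
where $\min\emptyset=\infty$. Let $\Match(H_1,\ldots,H_r)$ be the set of such trees $T$ for which $\cost_T$ is finite and strictly decreases along every internal edge.
\end{definition}

\begin{thm}\label{thm:main}
Let $H_1,\ldots,H_r$ be moving hyperplanes with generic weights.
\begin{enumerate}
\item If they have a common root or a common pole, then scheme-theoretically
\[
\lim_{t\to0}V=\bigcup_{T\in\Match(H_1,\ldots,H_r)}X_T ,
\]
and this reduced scheme is Cohen--Macaulay.
\item If they have a common root and $Z$ is any union of strata, then $\lim_{t\to0}(Z\cap V)$ is a reduced union of strata. It is Cohen--Macaulay if $Z$ is.
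\end{enumerate}
\end{thm}

For the families of \cite{GGL}, this lets us treat every vector of rates.

\begin{corollary}\label{cor:rates}
Let $V(\vec t)$ be $V^\psi(\bk;\vec t)$ or $V^\omega(\bk;\vec t)$, over an algebraically closed field, and let $\bm\in\ZZ^r$.
\begin{enumerate}
\item Suppose $\mathbf d\cdot\bm\ne0$ for all nonzero $\mathbf d\in\{-n,\ldots,n\}^r$. Then the limit along every arc $\vec t\in(\KK^\times)^r$ with $\val(t_j)=m_j$ is the reduced Cohen--Macaulay union of strata given by the matching rule. If $m_j>n(m_{j+1}+\cdots+m_r)$ for all $j$, it is the union in \eqref{eq:GGL}.
\item For every $\bm$, the limit along $t_j=\gamma_jt^{m_j}$ is reduced and Cohen--Macaulay for general $\gamma\in(\Bbbk^\times)^r$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:intro}
Consider $\psi_1\psi_2$ on $\Mbar_{0,5}$, with $(t_1,t_2)=(t^3,t)$. The weights of $b,c,2$ in $H_1$ are $0,3,6$, and those of $b,c,1$ in $H_2$ are $0,1,2$. Write $(A){-}(B){-}(C)$ for the tree with three internal vertices in a row, carrying the leaves $A$, $B$ and $C$. From left to right, the costs on
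\[
(ab){-}(c){-}(12),\qquad (ab){-}(2){-}(c1),\qquad (ab){-}(1){-}(c2)
\]
are $(5,2,1)$, $(4,3,1)$ and $(4,1,2)$. So the first two trees are the two points of the limit. Along $(t_1,t_2)=(t,t^3)$ we get the first and third instead.
\end{example}

\subsection{Application to \texorpdfstring{$K$}{K}-theory}

One motivation for the reducedness problem in \cite{GGL} was to obtain alternating formulas in the Grothendieck ring $K_0(X)$. For a union of strata $Z$ and a tree $T$ with set of internal edges $E(T)$, define the simplicial complex
\[
\Delta_T(Z)=\{F\subseteq E(T): X_{T/F}\subseteq Z\},
\]
where $T/F$ is obtained by contracting the edges in $F$.

\begin{definition}\label{def:Kslide}
Let $H$ be a moving hyperplane with distinct weights and let $T$ be a stable tree. Among the elements of $P$ that join the path from $o$ to $i$ closest to $i$, let $p$ have the least weight. A \defn{$K$-slide} of $T$ for $H$ is a stable tree obtained by inserting one or more new internal edges, each of which separates $\{o,p\}$ from $\{i,q\}$ for some $q\in P$. It is a \defn{slide} if exactly one edge is inserted.
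\end{definition}

For the $\psi_i$ hyperplanes of \cite{GGL}, the slides are the $i$-slides of that paper.

\begin{thm}\label{thm:K}
Let $Z$ be the limit in Theorem \ref{thm:iterated} or Theorem \ref{thm:main}(1). Then
\[
\prod_{j=1}^r\big(1-[L_j^{-1}]\big)=[\cO_Z]=\sum_{X_T\subseteq Z}(-1)^{|E(T)|-r}\,b_T\,[\cO_{X_T}],
\qquad b_T=\dim\widetilde H^{|E(T)|-r-1}(\Delta_T(Z);\Bbbk).
\]
In the case of Theorem \ref{thm:iterated}, $b_T$ is the number of sequences $T_0,T_1,\ldots,T_r=T$ in which $T_0$ has no internal edges and $T_j$ is a $K$-slide of $T_{j-1}$ for $H_j$.
\end{thm}

For instance, the limit for $\psi_3^2$ on $\Mbar_{0,6}$ consists of six boundary curves. They meet in three double points, with $b_T=1$, and one triple point, with $b_T=2$. Thus $\chi(\cO_Z)=6-3-2=1$, as expected for a degeneration of a line.

\subsection{Necessity of the hypotheses}

One might hope that the limit of $V^\psi(\bk;\vec t)$ is reduced along every arc on which it is a complete intersection. This is false: in Example \ref{ex:intro}, the limit along $t_1=t_2$ is a double point (Example \ref{ex:diagonal}). So ``general'' cannot be removed from Corollary \ref{cor:rates}(2). For $\psi$ classes, the hypothesis on roots and poles in Theorem \ref{thm:main}(1) is also necessary.

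\begin{thm}\label{thm:sharp}
Let $\Bbbk$ be algebraically closed and $r\le n$. Fix roots $o_j$ and poles $i_j$, and take full supports $P_j=S\setminus\{o_j,i_j\}$. The following are equivalent.
\begin{enumerate}
\item The roots are all equal, or the poles are all equal.
\item For all coefficients with generic weights, $\lim_{t\to0}V$ is reduced and Cohen--Macaulay.
\item For all coefficients with generic weights, $\lim_{t\to0}V$ is generically reduced.
\end{enumerate}
\end{thm}

\subsection{Outline of paper}

We find the support of a limit tropically, using the tropical $\psi$-hypersurfaces of \cite{GLRS}. We find its scheme structure using Brion's theorem on multiplicity-free subvarieties \cite{Bri}. Eur, Fink and Larson \cite{EFL} used that theorem, with a computation of Li \cite{Li}, to show that all degenerations of a wonderful variety in the permutohedral variety are reduced and Cohen--Macaulay, and we borrow this idea. The case of a common pole, where $V$ is the preimage of a linear space, is close to their setting. With several poles $V$ need not be rational; a general $\psi_1\psi_2$ curve in $\Mbar_{0,6}$ has genus one. We therefore apply Brion's theorem to a different variety for each tree, in which the coefficients of the local equations are treated as variables.

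Section \ref{sec:background} collects background, and Section \ref{sec:trees} contains the combinatorics. Section \ref{sec:limits} proves Theorems \ref{thm:iterated}, \ref{thm:main} and \ref{thm:K} and Corollary \ref{cor:rates}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Section \ref{sec:further} extends the results to points of weight one on Hassett spaces and lists two questions.

\section{Background}\label{sec:background}

\subsection{Boundary strata}\label{sec:strata}

We refer to \cite{Keel} for the following facts. The variety $X$ is smooth and projective of dimension $n$, and its boundary has simple normal crossings. We identify an internal edge $e$ with the partition $A|B$ of $S$ that it induces, and write $D_e=D(A|B)$ for the boundary divisor. The stratum $X_T=\bigcap_{e\in E(T)}D_e$ is smooth and irreducible, and every nonempty intersection of boundary divisors is a stratum. We have $X_T\subseteq X_{T'}$ if and only if $E(T')\subseteq E(T)$.

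A closed point $\xi$ with dual tree $T$ has a \defn{standard neighborhood} $U$. This is an open neighborhood that meets only the boundary divisors $D_e$ with $e\in E(T)$, and on which these have equations $x_e$ defining a smooth map $x:U\to\Aff^{E(T)}$. For a set of edges $F$, put $x^F=\prod_{e\in F}x_e$.

On $U$, a union of strata $Z$ is the preimage of the Stanley--Reisner scheme of $\Delta_T(Z)$. This has two consequences. First, the scheme-theoretic intersection of two unions of strata is reduced, so it is again a union of strata, and there is an exact sequence
\begin{equation}\label{eq:MV}
0\to\cO_{Z'\cup Z''}\to\cO_{Z'}\oplus\cO_{Z''}\to\cO_{Z'\cap Z''}\to0 .
\end{equation}
Second, suppose $Z$ is Cohen--Macaulay and contains $X_T$. By Reisner's criterion \cite{Rei}, all facets of $\Delta_T(Z)$ have the same size $d$, and for every face $F$,
\begin{equation}\label{eq:Reisner}
\widetilde H^q(\operatorname{link}F;\Bbbk)=0\qquad\text{for }q\ne d-|F|-1 .
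\end{equation}

\subsection{Kapranov morphisms near a stratum}

Fix a root $o$, a pole $i$, a support $P$ and a stable tree $T$. Let $v(p)$ be the vertex where $p$ joins the path from $o$ to $i$. Let $v^*$ be the one closest to $i$ among the $v(p)$ with $p\in P$, and let $E_p$ be the set of edges on the path from $v(p)$ to $v^*$. Equivalently, $E_p$ consists of the edges that separate $\{o,p\}$ from $\{i,q\}$ for some $q\in P$.

\begin{lemma}\label{lem:local}
On a standard neighborhood of a point with dual tree $T$, the bundle $L$ has a trivialization in which each $z_p$ is a unit times $x^{E_p}$.
\end{lemma}

\begin{proof}
For $p\neq q$ the function $z_p/z_q$ is a cross-ratio, so by \cite{Keel}
\begin{equation}\label{eq:cross}
\operatorname{div}(z_p/z_q)=\sum_{o,p\in A,\ i,q\in B}D(A|B)\ -\sum_{o,q\in A,\ i,p\in B}D(A|B).
\end{equation}
Choose $q$ with $v(q)=v^*$. Then on $U$ every $z_p/z_q$ is a unit times $x^{E_p}$. In particular these ratios are regular, so $z_q$ trivializes $L$.
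\end{proof}

\subsection{Multiplicity-free subvarieties}

An integral subvariety $Y\subseteq(\PP^1)^M$ is \defn{multiplicity-free} if each projection of $Y$ to $\dim Y$ of the factors is either birational or not dominant. We use \cite[Theorem 1]{Bri} in the following form, for which see \cite[Section 2]{EFL}.

\begin{thm}\label{thm:Brion}
Let $Y\subseteq(\PP^1)^M$ be multiplicity-free, over an algebraically closed field. Every closed subscheme with the same multigraded Hilbert polynomial as $Y$ is reduced, Cohen--Macaulay and of pure dimension $\dim Y$.
\end{thm}

\section{Balanced trees}\label{sec:trees}

We first abstract the data of Lemma \ref{lem:local}.

\begin{definition}
A \defn{path system} consists of a finite tree $\tau$ with edge set $E$ and, for $1\le j\le r$, a vertex $v_j^*$ and a finite set $P_j$ of \defn{terms}. Each term $p\in P_j$ has an integer weight $w_{jp}$ and a vertex $v_j(p)$, and $E_{jp}$ denotes the set of edges on the path from $v_j(p)$ to $v_j^*$. We require that the weights be generic and that, for each $j$, some $E_{jp}$ be empty.

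The system is \defn{directed} if the edges of $\tau$ are oriented so that each of these paths is directed from $v_j(p)$ to $v_j^*$.
\end{definition}

Moving hyperplanes with generic weights define a path system on the internal vertices and edges of any stable tree $T$. If they have a common root or a common pole, it is directed by the orientation of Definition \ref{def:match}. Contracting a set $F$ of edges in a directed path system gives a directed path system, with paths $E_{jp}\setminus F$.

\begin{definition}
A \defn{metric} is a function $\ell:E\to\mathbb{Q}_{>0}\cup\{\infty\}$, extended additively to sets of edges. Put
\[
\mu_j=\min_{p\in P_j}\big(w_{jp}+\ell(E_{jp})\big),
\]
which is finite. The terms attaining this minimum are \defn{tight}. The metric is \defn{balancing} if every $j$ has at least two tight terms. A path system, or the tree $T$ it comes from, is \defn{balanced} if it has a balancing metric.
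\end{definition}

For a stable tree, this is the condition that the metric tree lie on the tropical $\psi$-hypersurfaces of \cite{GLRS}. The \defn{tight graph} of $\ell$ is the bipartite multigraph whose nodes are the indices $1,\ldots,r$ and the vertices of $\tau$, with an edge from $j$ to $v_j(p)$ for each tight $p\in P_j$.

\begin{lemma}\label{lem:forest}
In a directed path system, the tight graph of every metric is a forest.
\end{lemma}

\begin{proof}
Since $\tau$ is a tree, there is a function $h$ on its vertices with $h(\head e)-h(\tail e)=\ell(e)$ whenever $\ell(e)$ is finite. If $\ell(E_{jp})$ is finite, it equals $h(v_j^*)-h(v_j(p))$, and so
\begin{equation}\label{eq:height}
w_{jp}\ \ge\ \mu_j-h(v_j^*)+h(v_j(p)),\qquad\text{with equality if and only if $p$ is tight.}
\end{equation}
Suppose a cycle, possibly of length two, passes through the indices $j\in J$, entering $j$ along $p_j$ and leaving along $q_j\ne p_j$. Then
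\[
\sum_{j\in J}(w_{jp_j}-w_{jq_j})=\sum_{j\in J}\big(h(v_j(p_j))-h(v_j(q_j))\big)=0 .
\]
Taking any $p_j=q_j$ for $j\notin J$, we contradict genericity.
\end{proof}

The next lemma is a form of the tropical Cramer's rule \cite{RST}.

\begin{lemma}\label{lem:match}
Suppose $H_1,\ldots,H_r$ have generic weights and a common root or pole. A stable tree $T$ with $r$ internal edges is balanced if and only if $T\in\Match(H_1,\ldots,H_r)$.
\end{lemma}

\begin{proof}
Let $\ell$ be balancing. Replacing the infinite lengths by large finite ones does not change the tight terms, so we may assume $\ell$ is finite. The tight graph is a forest with $2r+1$ nodes and at least $2r$ edges. It is therefore a tree in which each index has degree two. If we root it at a vertex $v$ and send each index to its child, we match the indices with the vertices other than $v$ by tight terms. Summing \eqref{eq:height} over $j$ shows that this matching has least total weight, and that
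\[
\cost_T(v)=\sum_j\big(\mu_j-h(v_j^*)\big)+\sum_{v'}h(v')-h(v).
\]
So $\cost_T$ is a constant minus $h$, and it strictly decreases along each edge.

Conversely, let $T\in\Match(H_1,\ldots,H_r)$. Form the $r\times(r+1)$ matrix whose $(j,v)$ entry is $\sum_{p:\,v_j(p)=v}t^{w_{jp}}$. Its signed maximal minors $y_v$ satisfy $\sum_p t^{w_{jp}}y_{v_j(p)}=0$ for all $j$. By genericity there is no cancellation in these minors, so $\val(y_v)=\cost_T(v)$. Hence the minimum of $w_{jp}+\cost_T(v_j(p))$ over $p$ is attained at least twice. This says that $\ell(e)=\cost_T(\tail e)-\cost_T(\head e)$ is balancing.
\end{proof}

The following lemma takes the place of the injectivity of the slide rule \cite[Lemma 1.3]{GGL}.

\begin{lemma}\label{lem:infinite}
Suppose $H_1,\ldots,H_r$ have generic weights and a common root, and let $T$ be balanced. Let $G$ be the set of edges that have infinite length in at least one balancing metric. Then a single balancing metric is infinite on all of $G$.
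\end{lemma}

\begin{proof}
The edges point away from the root, so each component $C$ of $\tau\setminus G$ has at most one entering edge. Choose a balancing metric $\ell_C$ that is infinite on this edge, if there is one. Let $\ell$ agree with $\ell_C$ on the edges of each $C$ and be infinite on $G$.

Fix $j$, and let $C$ contain $v_j^*$. Each path $E_{jp}$ either lies in $C$ or uses the edge entering $C$. In both cases $\ell(E_{jp})=\ell_C(E_{jp})$. So $j$ has the same tight terms for $\ell$ as for $\ell_C$.
\end{proof}

In this situation we write $T^\infty$ for the contraction of $T$ with $E(T^\infty)=G$.

\section{Limiting hyperplanes and product formulas}\label{sec:limits}

\subsection{Flat limits}

Let $U$ be a $\Bbbk$-variety and $W\subseteq U_\KK$ a closed subscheme. Its flat limit $\lim W$ is the special fiber of its scheme-theoretic closure $\overline W\subseteq U_R$. In an iterated limit, the parameters not yet sent to zero are adjoined to the ground field. Flat limits commute with extension of the discrete valuation ring, so we may and do assume that $\Bbbk$ is algebraically closed. We use three standard facts.

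\begin{itemize}
\item[(L1)] Limits preserve inclusions, commute with restriction to open subsets, and commute set-theoretically with finite unions. If a closed subscheme of $U_R$ has generic fiber $W$, its special fiber contains $\lim W$. In particular, $\lim(W\cap B_\KK)\subseteq(\lim W)\cap B$ for closed $B\subseteq U$.
\item[(L2)] If $U=X$, then $W$ and $\lim W$ have the same Hilbert polynomial. If $[\cO_W]$ is the base change of $\alpha\in K_0(X)$, then $[\cO_{\lim W}]=\alpha$. Indeed, $[\cO_{\overline W}]-\alpha_R$ is pushed forward from the special fiber, and derived restriction to that principal divisor kills such classes.
\item[(L3)] Closed subschemes $A\subseteq B$ of $X$ with $[\cO_A]=[\cO_B]$ are equal, since they have the same Hilbert polynomial.
\end{itemize}

We also need to compare limits along different arcs. Write $\gamma t^{\bm}=(\gamma_1t^{m_1},\ldots,\gamma_rt^{m_r})$.

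\begin{lemma}\label{lem:Hilb}
Let $W(\vec t)$ be the fibers of a closed subscheme of $X\times\Gm^r$ over $\Gm^r$.
\begin{enumerate}
\item The iterated limit $\lim_{t_r\to0}\cdots\lim_{t_1\to0}W(\vec t)$ equals $\lim W(t^{\bm})$ for $m_1\gg\cdots\gg m_r>0$.
\item Suppose $\lim W(t^{\bm})$ is reduced and Cohen--Macaulay for all $\bm\in\ZZ^r$ outside finitely many linear hyperplanes. Then for every $\bm$, so is $\lim W(\gamma t^{\bm})$ for general $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a dense open set $\{f\ne0\}\subseteq\Gm^r$, the family is flat, and its map to a projectively embedded Hilbert scheme is given by a nowhere vanishing vector of Laurent polynomials $g=\sum_{\mathbf d}g_{\mathbf d}\vec t^{\,\mathbf d}$. Let $\init_{\bm}g$ be the sum of the nonzero terms minimizing $\mathbf d\cdot\bm$. If $f(\gamma t^{\bm})\ne0$ and $\init_{\bm}g(\gamma)\ne0$, then $\lim W(\gamma t^{\bm})$ is the point $[\init_{\bm}g(\gamma)]$. These two conditions hold for general $\gamma$. They hold for all $\gamma$ if $\bm$ separates the exponents of $f$ and those of $g$.

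The iterated limit is $[g_{\mathbf d}]$ for the lexicographically least exponent $\mathbf d$. This gives (1).

For (2), choose $\bm'$ that avoids the given hyperplanes and separates the exponents. For $N\gg0$, the vector $N\bm+\bm'$ has the same two properties, and $\init_{N\bm+\bm'}g=\init_{\bm'}\init_{\bm}g$ is a single term $g_{\mathbf d}\vec t^{\,\mathbf d}$. So $[g_{\mathbf d}]$ is reduced and Cohen--Macaulay, and it lies in the closure of the image of $\gamma\mapsto[\init_{\bm}g(\gamma)]$. The geometrically reduced Cohen--Macaulay subschemes form an open subset of the Hilbert scheme \cite[\S12.2]{EGA}, and (2) follows.
\end{proof}

\subsection{Limits in a chart}

A \defn{chart} for a path system is a variety $U$ with a smooth map $x:U\to\Aff^E$ and units $u_{jp}$ on $U_R$. In this subsection, $V\subseteq U_\KK$ is the subscheme cut out by
\begin{equation}\label{eq:chart}
f_j=\sum_{p\in P_j}t^{w_{jp}}\,u_{jp}\,x^{E_{jp}},\qquad j=1,\ldots,r.
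\end{equation}
We begin with an elementary case of lifting tropical intersections; compare \cite{OP}. Let $\xi\in U$ be a closed point with $x(\xi)=0$, and complete the $x_e$ to a regular system of parameters at $\xi$ by $s_1,\ldots,s_d$. For a metric $\ell$, define polynomials in variables $\eta=(\eta_e)_{e\in E}$ by
\[
\bar f_j(\eta)=\sum_{p\in P_j\text{ tight}}u_{jp}(\xi)\,\eta^{E_{jp}},
\]
where $u_{jp}(\xi)$ is evaluated at $t=0$.

\begin{lemma}\label{lem:lift}
Suppose the $\bar f_j$ have a common zero in $(\Bbbk^\times)^E$ at which their Jacobian has rank $r$. Then, for some $R'=\Bbbk[[t^{1/N}]]$, the closure $\overline V$ has an $R'$-point through $\xi$ with $s_1=\cdots=s_d=0$ and $\val(x_e)=\ell(e)$ for all $e$.
\end{lemma}

\begin{proof}
Let $N$ be a common denominator of the finite lengths. In the completed local ring $\Bbbk[[t,x,s]]$, substitute $s=0$ and $x_e=t^{\ell(e)}\eta_e$, where $t^\infty=0$. All lengths are positive, so $t^{-\mu_j}f_j$ becomes an element of $\Bbbk[\eta][[t^{1/N}]]$ with constant term $\bar f_j$. By Hensel's lemma the given zero lifts to a solution $\eta\in(R'^\times)^E$.
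\end{proof}

\begin{lemma}\label{lem:support}
Suppose the path system is directed. Let $\xi\in U$ be any closed point, and let $F=\{e:x_e(\xi)\ne0\}$. Then $\xi\in\lim V$ if and only if the system obtained by contracting $F$ is balanced.
\end{lemma}

\begin{proof}
Shrinking $U$ and absorbing the $x_e$ with $e\in F$ into the units, we may assume $F=\emptyset$.

Suppose $\xi\in\lim V$. Since $\overline V$ is flat and of finite type over $R$, it has a point through $\xi$ with values in a discrete valuation ring finite over $R$. At this point put $\ell(e)=\val(x_e)$, where $\val(t)=1$. The summands in \eqref{eq:chart} have valuations $w_{jp}+\ell(E_{jp})$ and add up to zero. So $\ell$ is balancing.

Conversely, let $\ell$ be balancing. Substitute $\eta_e=y_{\tail e}/y_{\head e}$, with one variable $y_v$ for each vertex. The paths are directed, so
\[
y_{v_j^*}\,\bar f_j=\sum_{p\text{ tight}}u_{jp}(\xi)\,y_{v_j(p)} .
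\]
By Lemma \ref{lem:forest} the tight graph is a forest. Root each of its components at a vertex of $\tau$. Every index $j$ then has a parent and at least one child. Working down from the roots, we can give the children of each $j$ nonzero values that make the $j$-th linear form vanish. Choosing one child of each $j$ gives a triangular $r\times r$ submatrix with nonzero diagonal, so the linear forms are independent. Thus the $\bar f_j$ have a common zero in the torus at which their Jacobian has rank $r$, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{prop}\label{prop:chart}
In any chart for a directed path system, $\lim V$ is reduced and Cohen--Macaulay, and it is empty or of pure codimension $r$.
\end{prop}

\begin{proof}
Let $N=\sum|P_j|$, and regard the $u_{jp}$ for now as coordinates on $\Aff^N$. Let $Y\subseteq\Aff^E\times\Aff^N$ be defined by
\[
\sum_{p\in P_j}u_{jp}\,x^{E_{jp}}=0,\qquad j=1,\ldots,r .
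\]
The $j$-th equation can be solved for a variable $u_{jp}$ with $E_{jp}=\emptyset$. So $Y$ is isomorphic to an affine space and has codimension $r$.

We claim that its closure $\overline Y\subseteq(\PP^1)^{|E|+N}$ is multiplicity-free. We may work on the dense open subset of $Y$ where all $x_e\ne0$. There we can write $x_e=y_{\tail e}/y_{\head e}$, with $y_v=1$ at one chosen vertex. This is an isomorphism of tori because $\tau$ is a tree, and the equations become $\sum_pu_{jp}y_{v_j(p)}=0$.

Fix a set $I$ of $\dim Y$ of the coordinates $x_e,u_{jp}$, and consider the generic fiber of the projection to these coordinates. Each $x_e\in I$ imposes a linear equation on $y$. If all the $u_{jp}$ with a given $j$ lie in $I$, the $j$-th equation is also a linear equation on $y$. Otherwise, the $j$-th equation eliminates one variable $u_{jp}\notin I$, which occurs in no other equation. So the generic fiber is an open subscheme of an affine space over the function field of the target. If it is nonempty, it has dimension zero and is a single rational point. This proves the claim.

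Now let $U^{\rm u}=\Aff^E\times\Gm^N$. This is itself a chart, whose units are the coordinates $u_{jp}$. Its subscheme $V^{\rm u}$ is the intersection of $U^{\rm u}_\KK$ with the translate of $\overline Y_\KK$ under $u_{jp}\mapsto t^{-w_{jp}}u_{jp}$. The flat limit of this translate has the multigraded Hilbert polynomial of $\overline Y$. By Theorem \ref{thm:Brion}, its open subscheme $\lim V^{\rm u}$ is reduced, Cohen--Macaulay, and empty or of pure codimension $r$. By Lemma \ref{lem:support}, membership in $\lim V^{\rm u}$ does not depend on the $u_{jp}$. Hence
\[
\lim V^{\rm u}=\Lambda\times\Gm^N
\]
for a closed subscheme $\Lambda\subseteq\Aff^E$ with the same three properties.

Finally, let $U$ be any chart. The preimage of $\overline{V^{\rm u}}$ under $(x,u):U_R\to U^{\rm u}_R$ has generic fiber $V$ and special fiber $x^{-1}(\Lambda)$. So $\lim V\subseteq x^{-1}(\Lambda)$ by (L1), and the two have the same support by Lemma \ref{lem:support}. Since $x$ is smooth, $x^{-1}(\Lambda)$ inherits the three properties from $\Lambda$. In particular it is reduced, so it equals $\lim V$.
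\end{proof}

\subsection{Limits of intersections}

We return to $V=H_1\cap\cdots\cap H_r\subseteq X_\KK$. Put
\[
\lambda=\prod_{j=1}^r\big(1-[L_j^{-1}]\big)\in K_0(X).
\]

\begin{prop}\label{prop:stratum}
Suppose the $H_j$ have generic weights and a common root or pole, and let $T_0$ be a stable tree.
\begin{enumerate}
\item A point with dual tree $T$ lies in $\lim(X_{T_0}\cap V)$ if and only if $E(T_0)\subseteq E(T)$ and $T$ has a balancing metric that is infinite on $E(T_0)$.
\item This limit is a reduced Cohen--Macaulay union of strata, each of codimension $r$ in $X_{T_0}$.
\item The Koszul complex of the $H_j$ on $(X_{T_0})_\KK$ has no higher homology, and the limit has class $\lambda\cdot[\cO_{X_{T_0}}]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi\in X_{T_0}$ have dual tree $T$ and standard neighborhood $U$. By Lemma \ref{lem:local}, $U$ is a chart for the directed path system of $T$. On $X_{T_0}\cap U$, the terms whose paths meet $E(T_0)$ vanish. So $X_{T_0}\cap U$ is a chart for the system obtained by deleting these terms and contracting $E(T_0)$. This is again a directed path system, since the terms with empty paths survive and the weights remain generic. Its balancing metrics are the balancing metrics of $T$ that are infinite on $E(T_0)$.

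Now (1) follows from Lemma \ref{lem:support}. By (1), the support of the limit is a union of strata, so (2) follows from Proposition \ref{prop:chart}. By (L2), $X_{T_0}\cap V$ is empty or has codimension $r$ in the smooth variety $(X_{T_0})_\KK$. So the Koszul complex resolves its structure sheaf, and (L2) gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take $X_{T_0}=X$ in Proposition \ref{prop:stratum}. The components of the limit are indexed by the balanced trees with $r$ internal edges, which Lemma \ref{lem:match} identifies.
\end{proof}

We now restate Theorem \ref{thm:main}(2) in a more precise form.

\begin{thm}\label{thm:unions}
Suppose the $H_j$ have generic weights and a common root, and let $Z$ be a union of strata. Then $\lim(Z\cap V)$ is the reduced union of strata $\Phi(Z)$ determined by
\begin{equation}\label{eq:Phi}
X_T\subseteq\Phi(Z)\iff T\text{ is balanced and }X_{T^\infty}\subseteq Z .
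\end{equation}
It has class $\lambda\cdot[\cO_Z]$, and it is Cohen--Macaulay if $Z$ is.
\end{thm}

\begin{proof}
Define $\Phi(Z)$ to be the reduction of $\lim(Z\cap V)$. Proposition \ref{prop:stratum}(1) and Lemma \ref{lem:infinite} give \eqref{eq:Phi} when $Z$ is a stratum, and (L1) gives it in general. It follows from \eqref{eq:Phi} that
\begin{equation}\label{eq:lattice}
\Phi(Z'\cup Z'')=\Phi(Z')\cup\Phi(Z''),\qquad\Phi(Z'\cap Z'')=\Phi(Z')\cap\Phi(Z'').
\end{equation}

\emph{Reducedness.} We claim that $[\cO_{\Phi(Z)}]=\lambda\cdot[\cO_Z]$, and that the Koszul complex of the $H_j$ on $Z_\KK$ has no higher homology. We induct on the number of strata contained in $Z$. The empty case is trivial, and the case of a stratum is Proposition \ref{prop:stratum}. Otherwise $Z=Z'\cup Z''$, where $Z'$, $Z''$ and $Z'\cap Z''$ are smaller unions of strata. The first assertion follows from \eqref{eq:lattice} and the sequence \eqref{eq:MV}, applied to $Z',Z''$ and to $\Phi(Z'),\Phi(Z'')$. The second follows from the long exact sequence in Koszul homology of \eqref{eq:MV}.

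By the claim and (L2), both $\lim(Z\cap V)$ and its reduction have class $\lambda\cdot[\cO_Z]$. They are equal by (L3).

\emph{The Cohen--Macaulay property.} Let $Z$ be Cohen--Macaulay, and let $\xi\in\Phi(Z)$ be a closed point with dual tree $T$. Put $\Delta=\Delta_{T^\infty}(Z)$, let $d$ be the size of its facets, and let $\delta=\dim X_{T^\infty}-r$. For $F\in\Delta$, set $W_F=\Phi(X_{T^\infty/F})$. By \eqref{eq:Phi}, each $W_F$ contains $\xi$, and $\Phi(Z)=\bigcup_{F\in\Delta}W_F$ near $\xi$. By Proposition \ref{prop:stratum}, $W_F$ is Cohen--Macaulay of pure dimension $\delta+|F|$. By \eqref{eq:lattice}, $W_F\cap W_{F'}=W_{F\cap F'}$. We must show that $\Phi(Z)$ has depth at least $\delta+d$ at $\xi$.

Consider the complex
\[
C^q=\bigoplus_{F_0\subsetneq\cdots\subsetneq F_q\text{ in }\Delta}\cO_{W_{F_0},\xi},
\]
whose differential is the alternating sum over omitted faces, with the restriction from $W_{F_1}$ to $W_{F_0}$ when $F_0$ is omitted. We claim that $C^\bullet$ resolves $\cO_{\Phi(Z),\xi}$. Near $\xi$ each $W_F$ is defined by a monomial ideal $I_F$ in the $x_e$, so by flatness we may check this over $\Bbbk[x_e:e\in E(T)]$, one monomial at a time. The faces $F$ for which a given monomial is not in $I_F$ form an upper set in $\Delta$. This set is closed under intersection, because $I_F+I_{F'}=I_{F\cap F'}$. So it is empty or has a least element. The corresponding graded piece of $C^\bullet$ is then zero, or the cochain complex of a cone, according as the monomial vanishes on $\bigcup W_F$ or not. This proves the claim.

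Filter $C^\bullet$ by the subcomplexes on which $|F_0|\le k$. The graded pieces are direct sums, over faces $F$, of $\cO_{W_F,\xi}$ tensored with the reduced cochain complex, shifted by one, of the poset of faces strictly containing $F$. The order complex of this poset is the barycentric subdivision of the link of $F$. By \eqref{eq:Reisner}, the summand for $F$ is therefore quasi-isomorphic to a direct sum of copies of $\cO_{W_F,\xi}$ in degree $d-|F|$. Its local hypercohomology at $\xi$ vanishes in degrees below
\[
(\delta+|F|)+(d-|F|)=\delta+d .
\]
The same then holds for $C^\bullet$, and so for $\cO_{\Phi(Z),\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterated}]
A single hyperplane with distinct weights satisfies the hypotheses of Theorem \ref{thm:unions}. Let $\Phi_j$ be the resulting operation for $H_j$; by \eqref{eq:Phi} it does not depend on the ground field. Put $Z_0=X$ and $Z_j=\Phi_j(Z_{j-1})$. By Proposition \ref{prop:stratum} and Theorem \ref{thm:unions}, $Z_r$ is a reduced Cohen--Macaulay union of strata of codimension $r$, and it has class $\lambda$.

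Let $W_j$ be the result of the first $j$ limits, a subscheme of $X$ over $\Bbbk(t_{j+1},\ldots,t_r)$. By induction on $j$, using (L1) and Theorem \ref{thm:unions} over this field,
\[
W_j\subseteq Z_j\cap H_{j+1}\cap\cdots\cap H_r
\]
as schemes. In particular $W_r\subseteq Z_r$. By (L2), the original intersection $W_0$ is then empty or of codimension $r$, so it has class $\lambda$. By (L2) again, so does $W_r$. Thus $W_r=Z_r$ by (L3).

The one-parameter statement is Lemma \ref{lem:Hilb}(1). For the families of \cite{GGL}, the support of $W_r$ is given by \eqref{eq:GGL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
The weights of $H_j$ are $0,m_j,\ldots,(|P_j|-1)m_j$, and $|P_j|-1\le n$. So the difference of two of the sums in Definition \ref{def:match} is $\mathbf d\cdot\bm$ for some nonzero $\mathbf d\in\{-n,\ldots,n\}^r$. Theorem \ref{thm:main} now gives the first assertion of (1).

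The matching rule depends only on the signs of these differences. If $m_j>n(m_{j+1}+\cdots+m_r)$ for all $j$, then $\mathbf d\cdot\bm$ has the sign of the first nonzero entry of $\mathbf d$. So the limit is the same as for $m_1\gg\cdots\gg m_r>0$, and Theorem \ref{thm:iterated} identifies it with \eqref{eq:GGL}. Part (2) follows from (1) and Lemma \ref{lem:Hilb}(2).
\end{proof}

\subsection{Application to \texorpdfstring{$K$}{K}-theory}

We first recall the computation of \cite[Lemma 1.2]{GGL} in our notation. Let $H$, $T$ and $p$ be as in Definition \ref{def:Kslide}. By Lemma \ref{lem:local}, $z_q$ vanishes identically on $X_T$ exactly when $v(q)\ne v^*$. So on $X_T$, the equation of $H$ divided by $c_p$ has coefficients in $R$ and reduces modulo $t$ to the nonzero section $z_p$. Using Lemma \ref{lem:local} again,
\begin{equation}\label{eq:slide}
\lim(X_T\cap H)=X_T\cap\{z_p=0\}=\bigcup_{T'\text{ a slide of }T}X_{T'} .
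\end{equation}

The next proof uses M\"obius inversion as in \cite{Knu}. The use of Cohen--Macaulay complexes to control the signs also appears, for matroids, in \cite{Wang}.

\begin{proof}[Proof of Theorem \ref{thm:K}]
We showed above that $[\cO_Z]=\lambda$. For any union of strata $Z'$, let $\mathbf 1_{Z'}$ be the function on stable trees that is $1$ at $T$ if $X_T\subseteq Z'$ and $0$ otherwise. The functions $\mathbf 1_{X_T}$ form a basis of the integer-valued functions on stable trees. By \eqref{eq:MV} and induction, the linear map $\mathbf 1_{X_T}\mapsto[\cO_{X_T}]$ sends every $\mathbf 1_{Z'}$ to $[\cO_{Z'}]$. So it suffices to expand $\mathbf 1_Z$ in this basis.

The contractions of $T$ form a Boolean lattice. By M\"obius inversion, the coefficient of $\mathbf 1_{X_T}$ in $\mathbf 1_Z$ is $\sum_{F\in\Delta_T(Z)}(-1)^{|F|}$. This is zero unless $X_T\subseteq Z$. In that case the facets of $\Delta_T(Z)$ have size $|E(T)|-r$, and the sum equals $(-1)^{|E(T)|-r}b_T$ by \eqref{eq:Reisner}.

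In the iterated case, define a linear operator $\phi_j$ on functions by setting $(\phi_jf)(T)=f(T^\infty)$ if $T$ is balanced for $H_j$, and $0$ otherwise. By \eqref{eq:Phi}, $\phi_j\mathbf 1_{Z'}=\mathbf 1_{\Phi_j(Z')}$ for every $Z'$. By \eqref{eq:slide} and inclusion-exclusion,
\[
\phi_j\mathbf 1_{X_T}=\sum_{T'\text{ a $K$-slide of $T$ for }H_j}(-1)^{|E(T')|-|E(T)|-1}\,\mathbf 1_{X_{T'}} .
\]
In the expansion of $\mathbf 1_Z=\phi_r\cdots\phi_1\mathbf 1_X$, every sequence of $K$-slides ending at $T$ therefore contributes the same sign $(-1)^{|E(T)|-r}$. So there are $b_T$ such sequences.
\end{proof}

\section{Hyperplanes with nonreduced limits}\label{sec:sharp}

\subsection{Special arcs}

\begin{example}\label{ex:diagonal}
Let $\Bbbk=\mathbb C$, and consider $V=V^\psi((1,1);(t,t))$ in $\Mbar_{0,5}$. Each $H_j$ is the preimage of a line missing the four points blown up by its Kapranov map. So $H_1$ and $H_2$ are irreducible curves of different classes, and $V$ has length $\int\psi_1\psi_2=2$.

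Place $a,b,c$ at $\infty,1,0$ and the points $1,2$ at $\zeta_1,\zeta_2$. The equations become
\[
\frac1{\zeta_1-1}+\frac t{\zeta_1}+\frac{t^2}{\zeta_1-\zeta_2}=0,
\qquad
\frac1{\zeta_2-1}+\frac t{\zeta_2}+\frac{t^2}{\zeta_2-\zeta_1}=0 .
\]
With $\sigma=\zeta_1+\zeta_2$, they say that $\zeta_1$ and $\zeta_2$ are the roots of $((1+t)\zeta-t)(2\zeta-\sigma)+t^2\zeta(\zeta-1)$. This gives
\[
\sigma=\frac{t(t+2)}{t^2+t+1},\qquad \zeta_1\zeta_2=\frac{t\sigma}{t^2+2t+2},\qquad
\{\zeta_1,\zeta_2\}=\Big\{t\pm\frac{t^{3/2}}{\sqrt2}+O(t^2)\Big\}.
\]
Both orderings of the roots tend to the boundary point $(ab){-}(c){-}(12)$. So the limit is a double point.
\end{example}

\subsection{Distinct roots and distinct poles}

Suppose $T$ has exactly $j$ internal edges. Call a finite metric on $T$ \defn{simple} for $H_1,\ldots,H_j$ if each index $k\le j$ has exactly two tight terms $p,q$, and the $j\times j$ matrix whose rows are the differences of the indicator vectors of $E_{kp}$ and $E_{kq}$ has determinant $\pm1$. The polynomials $\bar f_k$ are then binomials with a unique common zero in the torus, at which their Jacobian has rank $j$. So Lemma \ref{lem:lift} applies to a simple metric, even if the path system is not directed.

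\begin{lemma}\label{lem:two}
In the setting of Theorem \ref{thm:sharp}, suppose $o_1\ne o_2$ and $i_1\ne i_2$. Then for some generic weights, some tree with $r$ internal edges has two different simple metrics.
\end{lemma}

\begin{proof}
Weights and lengths can be scaled together, so we may use rational weights. For $j=2,\ldots,r$ we construct generic weights for $H_1,\ldots,H_j$ and a tree $T_j$ with $j$ internal edges and two different simple metrics, such that
\begin{equation}\label{eq:nonzero}
\psi_{i_{j+1}}\cdots\psi_{i_r}\cdot[X_{T_j}]\ne0 .
\end{equation}

\emph{The case $j=2$.} For $p\in S$, let $k_p$ be the number of $l\ge3$ with $i_l=p$. For $A\subseteq S$, put $\nu(A)=\sum_{p\in A}(1-k_p)$. Then $\nu(S)=n+3-(r-2)\ge5$. Start with the disjoint sets
\[
C=\{o_2,i_1\},\qquad A=\{o_1,i_2\}\cup\{p\notin C:k_p>0\},
\]
for which $\nu(A),\nu(C)\le2$. Every other point has $k_p=0$. Since $\nu(S)\ge5$, we can add such points to $A$ and $C$ until $\nu(A)=\nu(C)=2$, and the remaining set $B$ has $\nu(B)\ge1$.

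The tree $T_2=(A){-}(B){-}(C)$ is then stable. The three factors of $X_{T_2}$ have dimensions $|A|-2$, $|B|-1$ and $|C|-2$. On each factor, the degree of the corresponding part of $\prod\psi_p^{k_p}$ is at most the dimension. Top-degree monomials in $\psi$ classes have positive degree in genus zero, so \eqref{eq:nonzero} holds.

Let $e_1$ join $A$ to $B$ and let $e_2$ join $B$ to $C$. The terms of $H_1$ in $A,B,C$ have paths $\{e_1,e_2\},\{e_2\},\emptyset$. Give one term of each kind the weights $0,1,4$, respectively. The terms of $H_2$ in $C,B,A$ have paths $\{e_1,e_2\},\{e_1\},\emptyset$. Give one term of each kind the weights $0,2,7$. The nine sums are distinct, and we give the other terms large weights that preserve genericity. The values of $w_{jp}+\ell(E_{jp})$ on the chosen terms are:
\[
\begin{array}{c|c|c}
(\ell(e_1),\ell(e_2)) & H_1 & H_2\\ \hline
(1,2) & 3,\,3,\,4 & 3,\,3,\,7\\
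(5,3) & 8,\,4,\,4 & 8,\,7,\,7
\end{array}
\]
Both metrics are simple.

\emph{The inductive step.} Give $H_j$ the weights $\epsilon w'_p$, where the $w'_p$ are distinct integers and $\epsilon>0$ is a small rational number. The weights remain generic. By \eqref{eq:slide}, $\psi_{i_j}\cdot[X_{T_{j-1}}]$ is the sum of the classes of the slides of $T_{j-1}$. So some slide $T_j$ satisfies \eqref{eq:nonzero}.

Let $e$ be its new edge and let $p$ be as in Definition \ref{def:Kslide}, so that $E_{jp}=\{e\}$ in $T_j$. Let $q$ have least weight among the terms with $E_{jq}=\emptyset$. Set $\ell(e)=\epsilon(w'_q-w'_p)>0$.

Take either simple metric on $T_{j-1}$. Its tight pairs give $j-1$ linear equations on the edge lengths of $T_j$. With $\ell(e)$ fixed, these have a unique solution, which tends to the old metric as $\epsilon\to0$. For small $\epsilon$, the tight terms of $H_1,\ldots,H_{j-1}$ are therefore unchanged. Those of $H_j$ are exactly $p$ and $q$, since every edge other than $e$ is long compared to the weights of $H_j$. The new matrix is block triangular with determinant $\pm1$. So we obtain two different simple metrics on $T_j$.
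\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:main} shows that (1) implies (2), and (2) clearly implies (3).

Suppose (1) fails. Choose two hyperplanes with different roots. If they have the same pole, then any hyperplane with another pole differs from one of them in both root and pole. So after renumbering, Lemma \ref{lem:two} gives generic weights and a tree $T$.

Take the coefficients $\gamma_{jp}t^{w_{jp}}$, with general $\gamma_{jp}\in\Bbbk^\times$. The linear systems are basepoint free, so the intersection has codimension $r$ at $t=1$, and hence also over $\KK$. By Lemma \ref{lem:lift}, $\lim V$ contains every point with dual tree $T$. So $X_T$ is a component of $\lim V$.

Suppose this component is generically reduced. Then $\lim V=X_T$ near a general point $\xi\in X_T$. In the notation of Lemma \ref{lem:lift}, the ring $\widehat\cO_{\overline V,\xi}/(s_1,\ldots,s_d)$ is then $\Bbbk$ modulo $t$, so it is a quotient of $R$. It thus has at most one $R$-algebra map to any $R'$. But the two simple metrics give two different such maps. So (3) fails.
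\end{proof}

\section{Further discussion and open problems}\label{sec:further}

\subsection{Hassett spaces}

Degenerations on the Hassett spaces $\Mbar_{0,\mathcal A}$ of \cite{Has} are requested in \cite[Problem 6.12]{GGL}. Some restriction is needed, since $\psi_i$ need not be effective when $i$ has small weight. Our proofs cover points of weight one. Here a stratum means a nonempty intersection of the divisors parametrizing nodal curves, and the strata are indexed by the $\mathcal A$-stable trees.

\begin{prop}
Theorems \ref{thm:iterated}, \ref{thm:main} and \ref{thm:K} hold on $\Mbar_{0,\mathcal A}$ for hyperplanes whose roots and poles all have Hassett weight $1$. A hyperplane with pole $i$ and full support has class $\psi_i$.
\end{prop}

\begin{proof}
The space $\Mbar_{0,\mathcal A}$ is smooth and projective. Its nodal divisors have simple normal crossings, and their nonempty intersections are products of Hassett spaces \cite{Has}. So Section \ref{sec:strata} applies, and the only other geometric input was Lemma \ref{lem:local}.

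For each divisor in \eqref{eq:cross}, both sides have total weight greater than $1$. The birational reduction morphism $\rho:\Mbar_{0,S}\to\Mbar_{0,\mathcal A}$ therefore maps it birationally onto a nodal divisor. So \eqref{eq:cross} holds on $\Mbar_{0,\mathcal A}$. The proof of Lemma \ref{lem:local} then shows that $[z_p]_{p\in P}$ is a morphism there, with the same local form.

Reduction never contracts the component carrying $i$, so $\rho^*\mathbb L_i=\mathbb L_i$. Since $\rho^*$ is injective on Picard groups, $L=\mathbb L_i$ when the support is full.
\end{proof}

\subsection{Arbitrary arcs}

Example \ref{ex:diagonal} rules out reducedness along all arcs. That limit has dimension zero, so it says nothing about depth.

\begin{problem}
Is the limit of $V^\psi(\bk;\vec t)$ Cohen--Macaulay along every arc whose generic fiber has codimension $\sum k_i$?
\end{problem}

\subsection{A \texorpdfstring{$K$}{K}-theoretic matching rule}

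Theorem \ref{thm:K} expresses $b_T$ as a Betti number for all generic weights, but it gives a counting rule only for iterated limits.

\begin{problem}
For the limits $Z$ in Theorem \ref{thm:main}(1), are the complexes $\Delta_T(Z)$ shellable? Is there a rule for $b_T$ in terms of matchings?
\end{problem}

\end{document}
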